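\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ph}{\widetilde{\mathbb P}}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\seminorm}[1]{\left\lvert #1\right\rvert}

\begin{document}

\title[Conforming harmonic finite elements]{Conforming harmonic finite elements exist on simplicial meshes in every dimension and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
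Trefftz methods for the Laplace equation use piecewise harmonic polynomials, which are generally considered too few to be joined continuously. Sorokina and Zhang obtained continuous elements on split triangles, under geometric restrictions that depend on the degree. In this paper, we construct $H^1$-conforming elements of piecewise harmonic polynomials of every degree $k$ on arbitrary simplicial meshes in every dimension. Their degrees of freedom are the Lagrange nodal values on the mesh skeleton. On shape-regular meshes they approximate harmonic functions as well as the full Lagrange space, element by element. The proof gives an explicit right inverse of the piecewise Laplacian on a simplex, with zero boundary values and a bound independent of the shape. The construction extends to all nondegenerate homogeneous second-order operators with constant coefficients, including the wave operator. We also show that, without splitting the simplices, a full order of approximation can be lost.
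\end{abstract}

\maketitle

\section{Introduction}

The method introduced by \textsc{Trefftz} in 1926~\cite{Trefftz} uses trial functions that solve the differential equation exactly. For the Laplace equation, the natural local trial functions are harmonic polynomials. On a tetrahedron, those of degree at most $k$ form a space of dimension $(k+1)^2$, whereas a Lagrange element has $2k^2+2$ boundary nodes. Polynomial Trefftz spaces are therefore usually coupled by discontinuous Galerkin techniques, both for the Laplace equation~\cite{HMPS} and for the wave equation~\cite{MoiolaPerugia}. The harmonic virtual element method of \textsc{Chernov} and \textsc{Mascotto}~\cite{ChernovMascotto} recovers continuity by giving up explicit shape functions; its authors describe discontinuity as the inevitable price of using piecewise harmonic polynomials. In this paper we prove that this price can be avoided: conforming harmonic polynomial elements of optimal order exist on simplicial meshes in every dimension and for every degree.

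The closest earlier constructions are planar. \textsc{Sorokina} and \textsc{Zhang}~\cite{SorokinaZhang} built conforming harmonic elements of optimal order on the Hsieh--Clough--Tocher split of a triangle. The triangles must satisfy restrictions that depend on $k$ and can be enforced by perturbing the vertices. See~\cite{AlfeldSorokina,SorokinaZhang2} for related bivariate results. In 2024, \textsc{Cockburn} asked whether continuous Trefftz methods are possible. \textsc{Galante, Despr\'es, and Parolin}~\cite{GalanteDespresParolin}, who record the question, gave such a method for the Helmholtz equation on two-dimensional Cartesian grids. We know of no earlier conforming harmonic polynomial element of order higher than one on general tetrahedral meshes.

Our construction rests on one observation. A zonal harmonic with center $w$ and axis $e$ is a polynomial in $e\cdot(x-w)$ and $|x-w|^2$. We replace $e\cdot(x-w)$ by a continuous piecewise linear function with gradient of unit length, defined on the Alfeld split~\cite{Alfeld} of a simplex at $w$. The result is continuous and piecewise harmonic. On the boundary of the simplex it agrees with a single polynomial, which is \emph{not} harmonic. As the split varies, the Laplacians of these polynomials span all polynomials. The residual of a Lagrange function can thus be removed one degree at a time without changing its boundary values.

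The piecewise linear functions just mentioned are the pyramid solutions of the eikonal equation, familiar from the theory of differential inclusions~\cite{DacorognaMarcellini}. For $k=2$, the required correction can also be obtained from the squared distance to the boundary, which underlies the mother bodies of convex polyhedra studied by \textsc{Gustafsson}~\cite{Gustafsson}. Our elements superpose several Alfeld splits, and their number grows with $k$; on a triangle we use $k-1$ splits where \cite{SorokinaZhang} uses one. We do not treat lower-order terms, and in particular not the Helmholtz equation.

In \S2 we state the results and reduce the main one to the construction of a family of bubble functions. These are built in \S3, and \S4 shows that they suffice. The finite element spaces are analyzed in \S5. Indefinite operators and unsplit meshes are treated in the appendices.

\section{Main results and structure of the proof}

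Fix integers $n\ge2$ and $k\ge2$. Let $\Pp_m$ be the space of polynomials of degree at most $m$ on $\R^n$, and let $\Ph_m$ be the subspace of homogeneous polynomials of degree $m$. We set
\[
 N_m:=\dim\Ph_m,\qquad N:=N_{k-2}=\binom{n+k-3}{n-1}.
\]
The numbers $N_m$ are nondecreasing in $m$. The norm and inner product of $L^2(\omega)$ are written $\norm{\cdot}_\omega$ and $(\cdot,\cdot)_\omega$.

A simplex $K\subset\R^n$ is always closed and nondegenerate. It has barycentric coordinates $\lambda_0,\dots,\lambda_n$, facets $F_i=K\cap\{\lambda_i=0\}$, diameter $h_K$, and barycenter $x_K$. Let $B_K\supset K$ be the closed ball with center $x_K$ and radius $h_K$. We call $K$ \emph{$\gamma$-regular} if it contains a ball of radius $h_K/\gamma$, and \emph{normalized} if $x_K=0$ and $h_K=1$.

The Alfeld split of $K$ at an interior point $w$ consists of the simplices
\[
 K_i=\conv(\{w\}\cup F_i),\qquad 0\le i\le n.
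\]
Let $S_k(K;w)$ be the space of continuous functions on $K$ that belong to $\Pp_k$ on each $K_i$. For a finite set $W$ of interior points, put
\[
 S_k(K;W):=\sum_{w\in W}S_k(K;w),\qquad
 S_k^0(K;W):=\{v\in S_k(K;W): v|_{\partial K}=0\}.
\]
These functions are polynomials on each cell of the common refinement of the splits, and the cells are convex polytopes. We write $\Delta_h$ for the Laplacian applied cell by cell, and call $v$ \emph{piecewise harmonic} if $\Delta_hv=0$.

\begin{theorem}[Main result]
\label{thm:main}
For every simplex $K\subset\R^n$ there are a set $W_K$ of at most $N$ interior points and a linear operator $G_K:\Pp_{k-2}\to S_k^0(K;W_K)$ such that, for all $f\in\Pp_{k-2}$,
\begin{gather}
 \Delta_hG_Kf=f,\label{eq:right-inverse}\\
 \norm{G_Kf}_{L^\infty(K)}+h_K\norm{\nabla G_Kf}_{L^\infty(K)}
 \le C_0h_K^2\norm{f}_{L^\infty(B_K)}.\label{eq:bound}
\end{gather}
The constant $C_0$ depends only on $n$ and $k$.
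\end{theorem}

In particular, for every $p\in\Pp_k$, the function $p-G_K\Delta p$ is a continuous piecewise harmonic polynomial of degree at most $k$ that equals $p$ on $\partial K$. No condition on the shape of $K$ is needed.

Let $\Th$ be a conforming simplicial mesh of a bounded Lipschitz polyhedron $\Omega\subset\R^n$, and let $h=\max_Kh_K$. Denote by $X_h$ the continuous Lagrange space of degree $k$, and by $\Sigma_h=\bigcup_K\partial K$ the skeleton. For $f\in L^2(\Omega)$, let $f_h$ be its elementwise $L^2$ projection onto $\Pp_{k-2}$. From now on, $C$ denotes a constant that depends only on $n$, $k$, and $\gamma$, unless stated otherwise.

\begin{theorem}[Conforming harmonic elements]
\label{thm:elements}
There is a space $V_h\subset C^0(\overline\Omega)\cap H^1(\Omega)$ of piecewise harmonic functions, with $V_h|_K\subset S_k(K;W_K)$ for all $K\in\Th$, which has the following properties.
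\begin{enumerate}
\item[(a)] For each $p\in X_h$ there is exactly one $E_hp\in V_h$ that equals $p$ on $\Sigma_h$, and $V_h=E_hX_h$. The restriction $(E_hp)|_K$ depends only on $p|_{\partial K}$. If $p|_K$ is harmonic, then $E_hp=p$ on $K$.
\item[(b)] For each $f\in L^2(\Omega)$ there is a continuous function $z_f$, vanishing on $\Sigma_h$ and depending linearly on $f$, with $z_f|_K\in S_k(K;W_K)$ and $-\Delta_hz_f=f_h$. If $K$ is $\gamma$-regular and $u\in H^1(K)$ satisfies $-\Delta u=f$ in $K$, then for all $p\in X_h$,
\begin{equation}
 \norm{\nabla(u-E_hp-z_f)}_K
 \le C\bigl(\norm{\nabla(u-p)}_K+h_K\norm{f-f_h}_K\bigr).
 \label{eq:comparison}
\end{equation}
\item[(c)] If all elements are $\gamma$-regular and $u\in H^{k+1}(\Omega)$ is harmonic, then some $v\in V_h$ satisfies
\begin{equation}
 \norm{u-v}_\Omega+h\norm{\nabla(u-v)}_\Omega
 \le Ch^{k+1}\seminorm{u}_{H^{k+1}(\Omega)}.
 \label{eq:optimal}
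\end{equation}
\end{enumerate}
\end{theorem}

By (a), the values at the Lagrange nodes on $\Sigma_h$ are degrees of freedom for $V_h$, and the nodal basis has the usual local supports. For $f=0$, estimate \eqref{eq:comparison} says that $V_h$ approximates every harmonic function as well as $X_h$ does, whatever its regularity.

Ellipticity is not essential. The next result includes the wave operator on unstructured space-time meshes.

\begin{theorem}[Nondegenerate operators]
\label{thm:indefinite}
Let $A$ be a real, symmetric, invertible $n\times n$ matrix, and let $L=\sum_{i,j}A_{ij}\partial_i\partial_j$. Every simplex $K$ has a subdivision into at most $(n+1)^{N+1}$ convex cells and a linear operator $G_K^A$ on $\Pp_{k-2}$ with the following properties. The function $G_K^Af$ is continuous, vanishes on $\partial K$, belongs to $\Pp_k$ on each cell, and satisfies $LG_K^Af=f$ on each cell. If $K$ is $\gamma$-regular, then \eqref{eq:bound} holds for $G_K^A$ with a constant depending only on $n$, $k$, $\gamma$, and $A$.

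Consequently, the space
\[
 V_h^A:=\{v:\ \text{for some }p\in X_h,\ v|_K=p-G_K^A(Lp|_K)\text{ for all }K\in\Th\}
\]
consists of continuous piecewise polynomial solutions of $Lv=0$. On $\gamma$-regular meshes it satisfies \eqref{eq:optimal} for every $u\in H^{k+1}(\Omega)$ with $Lu=0$, with $C$ depending also on $A$.
\end{theorem}

Theorem~\ref{thm:indefinite} is a statement about approximation; we do not analyze a particular scheme for hyperbolic problems. Our last result shows that the simplices must in general be split.

\begin{proposition}[Unsplit meshes]
\label{prop:unsplit}
For every $n\ge2$ and $k\ge2$ there are a parallelepiped $\Omega$, a family of uniform shape-regular simplicial meshes $\Th$ of $\Omega$ with $h\to0$, a harmonic polynomial $u$, and a constant $c>0$ such that
\[
 \norm{u-v}_\Omega\ge ch^k,\qquad
 \norm{\nabla(u-v)}_\Omega\ge ch^{k-1}
\]
for every $v\in X_h$ that is harmonic on each element.
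\end{proposition}

The proof of Theorem~\ref{thm:main} follows the filtration
\[
 \Pp_{k-2}\supset\Pp_{k-3}\supset\cdots\supset\Pp_0\supset\{0\}.
\]
For $f\in\Pp_m$, write $[f]_m\in\Ph_m$ for its homogeneous part of degree $m$. The following lemma shows that only these leading parts need to be controlled.

\begin{lemma}
\label{lem:reduction}
Let $K$ be a normalized simplex. Suppose that, for $0\le m\le k-2$ and $1\le l\le N_m$, we are given functions $b_{m,l}\in S_k^0(K;W)$ such that
\begin{enumerate}
\item[(i)] $f_{m,l}:=\Delta_hb_{m,l}$ is a single polynomial in $\Pp_m$ on all of $K$;
\item[(ii)] for each $m$, the forms $[f_{m,l}]_m$, $1\le l\le N_m$, are a basis of $\Ph_m$.
\end{enumerate}
Then the $f_{m,l}$ are a basis of $\Pp_{k-2}$, and $G_Kf_{m,l}:=b_{m,l}$ defines an operator satisfying \eqref{eq:right-inverse}. Suppose further that the $W^{1,\infty}(K)$ norms of the $b_{m,l}$ and the coefficients of the $f_{m,l}$ are at most $M$, and that the determinants of the bases in \textup{(ii)} with respect to the monomials have modulus at least $1/M$. Then \eqref{eq:bound} holds with a constant depending only on $n$, $k$, and $M$.
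\end{lemma}

\begin{proof}
Order the monomials by degree. The coefficient matrix of the $f_{m,l}$ is then block triangular, and its diagonal blocks are the matrices of the bases in (ii). It is therefore invertible, and Cramer's rule bounds its inverse in terms of $n$, $k$, and $M$. The monomial coefficients of $f$ are bounded by a constant times its maximum on the unit ball. Hence so are its coefficients in the basis $(f_{m,l})$, and \eqref{eq:bound} follows.
\end{proof}

It remains to produce functions satisfying (i) and (ii). Condition (i) is achieved in \S3, and condition (ii) in \S4.

\section{Folded zonal harmonics}
\label{sec:folded}

\subsection{Zonal polynomials}

For $j\ge2$, define
\[
 Z_j(s,t):=\sum_{0\le2i\le j}c_{j,i}\,s^{j-2i}t^i,
\]
where $c_{j,0}=1$ and
\begin{equation}
 c_{j,i+1}=-\frac{(j-2i)(j-2i-1)}{2(i+1)(2j-2i-4+n)}\,c_{j,i},
 \qquad 2i+2\le j.
 \label{eq:recursion}
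\end{equation}
The denominator is positive, because $2j-2i-4+n\ge j-2+n$. Up to normalization, $Z_j(e\cdot x,|x|^2)$ is the classical zonal harmonic with unit axis $e$; see \cite[Chapter~5]{ABR}. We need only the identity
\begin{equation}
 \partial_s^2Z_j+4s\,\partial_s\partial_tZ_j
 +4t\,\partial_t^2Z_j+2n\,\partial_tZ_j=0.
 \label{eq:zonal-pde}
\end{equation}
Indeed, the coefficient of $s^{j-2i-2}t^i$ on the left is
\[
 (j-2i)(j-2i-1)c_{j,i}+(i+1)\bigl(4(j-2i-2)+4i+2n\bigr)c_{j,i+1},
\]
which vanishes by \eqref{eq:recursion}.

\begin{lemma}
\label{lem:chain}
Let $a,w\in\R^n$ and $\delta\in\R$, and set
\begin{equation}
 \ell(x):=a\cdot(x-w)-\delta,\qquad q(x):=|x-w|^2.
 \label{eq:ell-q}
\end{equation}
Then
\begin{equation}
 \Delta\bigl(Z_j(\ell,q)\bigr)
 =(|a|^2-1)\,(\partial_s^2Z_j)(\ell,q)
 +4\delta\,(\partial_s\partial_tZ_j)(\ell,q).
 \label{eq:chain}
\end{equation}
In particular, $Z_j(\ell,q)$ is harmonic if $|a|=1$ and $\delta=0$.
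\end{lemma}

\begin{proof}
We have $|\nabla\ell|^2=|a|^2$, $\nabla\ell\cdot\nabla q=2(\ell+\delta)$, $|\nabla q|^2=4q$, and $\Delta q=2n$. By the chain rule, the left side of \eqref{eq:chain} equals
\[
 |a|^2\partial_s^2Z_j+4(\ell+\delta)\,\partial_s\partial_tZ_j
 +4q\,\partial_t^2Z_j+2n\,\partial_tZ_j,
\]
evaluated at $(\ell,q)$. Now subtract \eqref{eq:zonal-pde}.
\end{proof}

\subsection{Folding a linear function}

Let $K$ be a simplex and $\tau=(\tau_0,\dots,\tau_n)\in(0,\infty)^{n+1}$. Set
\begin{equation}
 \delta:=\Bigl(\sum_{i=0}^n\tau_i^{-1}\Bigr)^{-1},\qquad
 \mu_i:=\frac{\delta}{\tau_i}.
 \label{eq:delta}
\end{equation}
The $\mu_i$ are positive and sum to one. Let $w$ be the interior point of $K$ with these barycentric coordinates, and let $K_0,\dots,K_n$ be the Alfeld split at $w$.

\begin{lemma}
\label{lem:fold}
For $a\in\R^n$, let $\ell$ be as in \eqref{eq:ell-q} and define
\begin{equation}
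 \zeta:=\ell+\min_{0\le i\le n}\tau_i\lambda_i .
 \label{eq:zeta}
\end{equation}
Then $\zeta$ is continuous on $K$, equals $\ell$ on $\partial K$, and satisfies
\begin{equation}
 \zeta(x)=(a+\tau_i\nabla\lambda_i)\cdot(x-w),\qquad x\in K_i.
 \label{eq:zeta-piece}
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions are immediate. By \eqref{eq:delta}, $\tau_r\lambda_r(w)=\delta$ for every $r$. Write $x\in K_i$ as $x=\theta w+(1-\theta)y$ with $y\in F_i$ and $0\le\theta\le1$. Then
\[
 \tau_r\lambda_r(x)=\theta\delta+(1-\theta)\tau_r\lambda_r(y)\ge\theta\delta,
\]
with equality for $r=i$. Thus $\zeta=\ell+\tau_i\lambda_i$ on $K_i$. This affine function has gradient $a+\tau_i\nabla\lambda_i$ and takes the value $-\delta+\delta=0$ at $w$.
\end{proof}

\subsection{Bubbles with a polynomial Laplacian}

Now let $|a|<1$. For each $i$, the ray from $a$ in the direction $\nabla\lambda_i$ meets the unit sphere exactly once. Hence there is a unique $\tau_i>0$ with
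\begin{equation}
 |a+\tau_i\nabla\lambda_i|=1.
 \label{eq:eikonal}
\end{equation}
With this choice, $\delta$, $w$, $\ell$, $q$, and $\zeta$ are determined by $K$ and $a$. Since $\tau_i|\nabla\lambda_i|\le2$ and $|\nabla\lambda_i|\ge1/h_K$, we have
\begin{equation}
 0<\delta\le\tau_i\le2h_K.
 \label{eq:delta-bound}
\end{equation}
For $m\ge0$, define
\begin{equation}
 b_m^a:=Z_{m+2}(\zeta,q)-Z_{m+2}(\ell,q),\qquad
 Y_m:=\partial_s^2Z_{m+2}.
 \label{eq:bubble}
\end{equation}
The polynomial $Y_m$ is a combination of the monomials $s^{m-2i}t^i$, and its coefficient of $s^m$ is $(m+2)(m+1)\ne0$.

\begin{proposition}
\label{prop:bubble}
The function $b_m^a$ belongs to $S_{m+2}(K;w)$ and vanishes on $\partial K$. On every $K_i$, its Laplacian is the same polynomial
\begin{equation}
 f_m^a:=(1-|a|^2)\,Y_m(\ell,q)
 -4\delta\,(\partial_s\partial_tZ_{m+2})(\ell,q).
 \label{eq:bubble-laplacian}
\end{equation}
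Moreover, $f_m^a\in\Pp_m$ and
\begin{equation}
 [f_m^a]_m=(1-|a|^2)\,Y_m(a\cdot x,|x|^2).
 \label{eq:leading}
\end{equation}
\end{proposition}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:fold}. By \eqref{eq:zeta-piece} and \eqref{eq:eikonal}, on $K_i$ we have $\zeta=e_i\cdot(x-w)$ with $|e_i|=1$. So $Z_{m+2}(\zeta,q)$ is harmonic on $K_i$, by the last assertion of Lemma~\ref{lem:chain}. Applying \eqref{eq:chain} to the second term of $b_m^a$ gives \eqref{eq:bubble-laplacian}.

The second term of \eqref{eq:bubble-laplacian} has degree at most $m-1$ in $x$, and is zero for $m=0$. The leading parts of $\ell$ and $q$ are $a\cdot x$ and $|x|^2$, which gives \eqref{eq:leading}.
\end{proof}

The right side of \eqref{eq:leading} does not depend on $K$. This is why no geometric restriction will arise.

\begin{remark}
The first two bubbles and their Laplacians are
\begin{align*}
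 b_0^a&=\zeta^2-\ell^2,&
 f_0^a&=2(1-|a|^2),\\
 b_1^a&=\zeta^3-\ell^3-\frac{3}{n+2}(\zeta-\ell)q,&
 f_1^a&=6(1-|a|^2)\ell+\frac{12\delta}{n+2}.
\end{align*}
\end{remark}

\section{Construction of the local right inverse}
\label{sec:right-inverse}

\subsection{Choice of the parameters}

\begin{lemma}
\label{lem:parameters}
There are vectors $a_1,\dots,a_N$ in the open unit ball of $\R^n$ such that, for every $0\le m\le k-2$, the forms
\[
 Y_m(a_l\cdot x,|x|^2),\qquad 1\le l\le N_m,
\]
are a basis of $\Ph_m$.
\end{lemma}

\begin{proof}
We first show that the forms $Y_m(a\cdot x,|x|^2)$, $a\in\R^n$, span $\Ph_m$. Let $\Lambda$ be a linear functional on $\Ph_m$ that annihilates all of them. Then
\[
 a\longmapsto\Lambda\bigl(Y_m(a\cdot x,|x|^2)\bigr)
\]
is the zero polynomial. Its homogeneous part of degree $m$ in $a$ is
\[
 (m+2)(m+1)\,\Lambda\bigl((a\cdot x)^m\bigr)
 =(m+2)!\sum_{|\alpha|=m}\frac{a^\alpha}{\alpha!}\,\Lambda(x^\alpha).
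\]
Hence $\Lambda(x^\alpha)=0$ for all $|\alpha|=m$, and $\Lambda=0$.

Let $D_m(a_1,\dots,a_{N_m})$ be the determinant of the forms $Y_m(a_l\cdot x,|x|^2)$ with respect to the monomials. By the spanning property, $D_m$ is a nonzero polynomial. The product $D_0D_1\cdots D_{k-2}$ is then a nonzero polynomial in $(a_1,\dots,a_N)$. It cannot vanish on the whole open set where all $|a_l|<1$.
\end{proof}

The proof shows that almost every choice works. We fix one, depending only on $n$ and $k$, and use it for all simplices.

\subsection{The operator and its bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement is invariant under translations and dilations, so we may assume that $K$ is normalized. Let $w_l$ and $\delta_l$ be the point and the number associated with $a_l$ in \S\ref{sec:folded}. Set
\[
 W_K:=\{w_1,\dots,w_N\},\qquad
 b_{m,l}:=b_m^{a_l}\quad(0\le m\le k-2,\ 1\le l\le N_m).
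\]
Proposition~\ref{prop:bubble} gives $b_{m,l}\in S_k^0(K;W_K)$ and condition (i) of Lemma~\ref{lem:reduction}. Condition (ii) follows from \eqref{eq:leading} and Lemma~\ref{lem:parameters}. This defines $G_K$ and proves \eqref{eq:right-inverse}.

It remains to find a constant $M$ in Lemma~\ref{lem:reduction} that is independent of $K$. By \eqref{eq:leading}, the determinants in (ii) are nonzero numbers that do not depend on $K$. By \eqref{eq:bubble-laplacian}, the coefficients of $f_{m,l}$ are fixed polynomials in $(w_l,\delta_l)$. They are bounded, since $|w_l|\le1$ and $0<\delta_l\le2$ by \eqref{eq:delta-bound}. Finally, for each $a_l$, we have almost everywhere on $K$
\[
 |\zeta|\le1,\quad|\nabla\zeta|=1,\qquad
 |\ell|\le3,\quad|\nabla\ell|\le1,\qquad
 q\le1,\quad|\nabla q|\le2.
\]
Thus \eqref{eq:bubble} bounds $b_{m,l}$ in $W^{1,\infty}(K)$ in terms of $n$ and $k$ alone. Lemma~\ref{lem:reduction} now gives \eqref{eq:bound}.
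\end{proof}

If $K$ is $\gamma$-regular, then $B_K$ lies in a ball of radius $2h_K$ concentric with a ball of radius $h_K/\gamma$ in $K$. Equivalence of norms on $\Pp_{k-2}$ gives $|K|^{1/2}\norm{f}_{L^\infty(B_K)}\le C\norm{f}_K$. Hence \eqref{eq:bound} implies
\begin{equation}
 \norm{G_Kf}_K+h_K\norm{\nabla G_Kf}_K\le Ch_K^2\norm{f}_K,
 \qquad f\in\Pp_{k-2}.
 \label{eq:l2-bound}
\end{equation}

\section{The conforming spaces and completion of the proof}
\label{sec:global}

We first remove the interior Lagrange degrees of freedom by static condensation, and then remove the remaining residual with $G_K$.

Let $\mathbb B_K$ be the space of polynomials in $\Pp_k$ that vanish on $\partial K$; it is trivial if $k\le n$. For $p\in\Pp_k$ and $g\in\Pp_{k-2}$, let $p^*$ be the unique element of $p+\mathbb B_K$ such that
\begin{equation}
 (\nabla p^*,\nabla\varphi)_K=(g,\varphi)_K,
 \qquad\varphi\in\mathbb B_K.
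 \label{eq:condensation}
\end{equation}
It depends only on the pair $(p|_{\partial K},g)$, and does so linearly. Define
\begin{equation}
 E_K(p,g):=p^*-G_K(\Delta p^*+g).
 \label{eq:local-extension}
\end{equation}
By Theorem~\ref{thm:main},
\begin{equation}
 E_K(p,g)=p\ \text{ on }\partial K,\qquad
 -\Delta_hE_K(p,g)=g.
 \label{eq:extension-properties}
\end{equation}

\begin{lemma}
\label{lem:local-comparison}
Let $K$ be $\gamma$-regular, and let $u\in H^1(K)$ satisfy $-\Delta u=f\in L^2(K)$. Then, for all $p\in\Pp_k$ and $g\in\Pp_{k-2}$,
\[
 \norm{\nabla(u-E_K(p,g))}_K
 \le C\bigl(\norm{\nabla(u-p)}_K+h_K\norm{f-g}_K\bigr).
\]
\end{lemma}

\begin{proof}
Denote the expression in parentheses by $\eta$. For $\varphi=p^*-p\in\mathbb B_K$, equation \eqref{eq:condensation} and the equation for $u$ give
\[
 \norm{\nabla\varphi}_K^2
 =(\nabla(u-p),\nabla\varphi)_K+(g-f,\varphi)_K.
\]
Since $\norm{\varphi}_K\le h_K\norm{\nabla\varphi}_K$, we obtain $\norm{\nabla\varphi}_K\le\eta$. Therefore
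\begin{equation}
 \norm{\nabla(u-p^*)}_K\le2\eta.
 \label{eq:pstar}
\end{equation}

We bound the residual $r:=\Delta p^*+g\in\Pp_{k-2}$ by the standard bubble argument of \textsc{Verf\"urth}~\cite{Verfurth}. Put $\psi=\lambda_0\cdots\lambda_n\,r\in H_0^1(K)$. Equivalence of norms on polynomials and an inverse estimate give
\[
 \norm{r}_K^2\le C(r,\psi)_K,\qquad
 \norm{\psi}_K+h_K\norm{\nabla\psi}_K\le C\norm{r}_K.
\]
Integration by parts yields
\[
 (r,\psi)_K=(\nabla(u-p^*),\nabla\psi)_K+(g-f,\psi)_K.
\]
Together with \eqref{eq:pstar}, these relations show that $h_K\norm{r}_K\le C\eta$. By \eqref{eq:l2-bound}, $\norm{\nabla G_Kr}_K\le C\eta$. The lemma follows from \eqref{eq:local-extension} and \eqref{eq:pstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elements}]
For $p\in X_h$ and $f\in L^2(\Omega)$, define
\[
 (E_hp)|_K:=E_K(p|_K,0),\qquad
 z_f|_K:=E_K(0,f_h|_K),\qquad
 V_h:=E_hX_h.
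\]
By \eqref{eq:extension-properties}, $E_hp$ agrees with $p$ on $\Sigma_h$. So it is continuous, belongs to $H^1(\Omega)$, and is piecewise harmonic. Its restriction to $K$ is determined by $p|_{\partial K}$, which also gives uniqueness in (a). If $p|_K$ is harmonic, then $p$ satisfies \eqref{eq:condensation} with $g=0$, so $p^*=p$ and $E_hp=p$ on $K$. This proves (a).

By linearity, $E_hp+z_f=E_K(p,f_h)$ on $K$. Hence (b) follows from \eqref{eq:extension-properties} and Lemma~\ref{lem:local-comparison}.

For (c), let $p\in X_h$ be the Scott--Zhang interpolant of $u$~\cite{ScottZhang}. It satisfies
\begin{equation}
 \sum_{j=0}^2h_K^j\seminorm{u-p}_{H^j(K)}
 \le Ch_K^{k+1}\seminorm{u}_{H^{k+1}(\omega_K)},
 \label{eq:scott-zhang}
\end{equation}
where $\omega_K$ is the union of the elements meeting $K$. Take $v=E_hp$. The gradient estimate follows from \eqref{eq:comparison} with $f=0$. Since $v-p$ vanishes on $\partial K$, we also have
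\[
 \norm{v-p}_K\le h_K\norm{\nabla(v-p)}_K\le Ch_K\norm{\nabla(u-p)}_K.
\]
Squaring and summing over the elements gives \eqref{eq:optimal}.
\end{proof}

The spaces can be used in the ordinary Galerkin method. The basis functions are explicit piecewise polynomials, so the stiffness matrix can be computed exactly and no stabilization is involved. Write $X_h^0=X_h\cap H_0^1(\Omega)$ and $V_h^0=V_h\cap H_0^1(\Omega)=E_hX_h^0$.

\begin{corollary}[Galerkin method]
\label{cor:galerkin}
Let $\Th$ be $\gamma$-regular, let $u\in H^1(\Omega)$ satisfy $-\Delta u=f\in L^2(\Omega)$, and let $g_h\in X_h$ carry the discrete Dirichlet data. There is a unique $u_h\in E_hg_h+z_f+V_h^0$ such that
\[
 (\nabla u_h,\nabla v)_\Omega=(f,v)_\Omega,\qquad v\in V_h^0.
\]
It satisfies $-\Delta_hu_h=f_h$ and
\[
 \norm{\nabla(u-u_h)}_\Omega^2
 \le C\Bigl(\min_{p\in g_h+X_h^0}\norm{\nabla(u-p)}_\Omega^2
 +\sum_{K\in\Th}h_K^2\norm{f-f_h}_K^2\Bigr).
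\]
If $u\in H^{k+1}(\Omega)$ and $g_h$ is its Scott--Zhang interpolant, then
\[
 \norm{\nabla(u-u_h)}_\Omega\le Ch^k\seminorm{u}_{H^{k+1}(\Omega)}.
\]
\end{corollary}

\begin{proof}
Existence and uniqueness follow from coercivity on $V_h^0$. By Galerkin orthogonality, $u_h$ minimizes the $H^1$ seminorm of the error over $E_hg_h+z_f+V_h^0$. This affine space contains $E_hp+z_f$ for every $p\in g_h+X_h^0$, so the first estimate follows from \eqref{eq:comparison}. The second follows from \eqref{eq:scott-zhang} and the bound $\norm{f-f_h}_K\le Ch_K^{k-1}\seminorm{f}_{H^{k-1}(K)}$.
\end{proof}

\appendix

\section{Indefinite operators}
\label{app:indefinite}

This appendix proves Theorem~\ref{thm:indefinite}. Set
\[
 \beta(\xi):=\xi\cdot A\xi,\qquad Q(x):=x\cdot A^{-1}x.
\]
When $A$ is indefinite, the analogue of \eqref{eq:eikonal} need not have positive solutions $\tau_i$. We therefore choose $\tau$ first and solve for $a$.

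\subsection{The bubbles}

Fix a simplex $K$ and $\tau\in(0,\infty)^{n+1}$. Let $\delta$, $\mu_i$, and $w$ be as in \eqref{eq:delta}, and put $\xi_i=\tau_i\nabla\lambda_i$. Up to a scalar factor, the only linear relation among the $\xi_i$ is
\begin{equation}
 \sum_{i=0}^n\mu_i\xi_i=0.
 \label{eq:relation}
\end{equation}
Its coefficients sum to one, so the $\xi_i$ are affinely independent. Since $A$ is invertible, the linear system
\[
 2a\cdot A(\xi_i-\xi_0)=\beta(\xi_0)-\beta(\xi_i),\qquad1\le i\le n,
\]
has a unique solution $a$. Equivalently, there is a unique pair $(a,\rho)\in\R^n\times\R$ with
\begin{equation}
 \beta(a+\tau_i\nabla\lambda_i)=\rho,\qquad0\le i\le n.
 \label{eq:indefinite-eikonal}
\end{equation}
This pair depends smoothly on $\tau$ and on the vertices of $K$.

Define $\ell$ and $\zeta$ by \eqref{eq:ell-q} and \eqref{eq:zeta}, but now let $q=\rho\,Q(x-w)$. Then
\[
 \nabla\ell\cdot A\nabla q=2\rho(\ell+\delta),\qquad
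 \beta(\nabla q)=4\rho q,\qquad Lq=2n\rho.
\]
The chain rule and $\rho$ times \eqref{eq:zonal-pde} give
\[
 L\bigl(Z_j(\ell,q)\bigr)
 =(\beta(a)-\rho)\,(\partial_s^2Z_j)(\ell,q)
 +4\rho\delta\,(\partial_s\partial_tZ_j)(\ell,q).
\]
The same formula, with $(a,\delta)$ replaced by $(a+\xi_i,0)$, shows that $L(Z_j(\zeta,q))=0$ on $K_i$. Here we used \eqref{eq:zeta-piece} and \eqref{eq:indefinite-eikonal}.

Hence $b_m^\tau:=Z_{m+2}(\zeta,q)-Z_{m+2}(\ell,q)$ belongs to $S_{m+2}(K;w)$ and vanishes on $\partial K$. On all the $K_i$, the function $Lb_m^\tau$ is the same polynomial $f_m^\tau\in\Pp_m$, and
\begin{equation}
 [f_m^\tau]_m=(\rho-\beta(a))\,Y_m\bigl(a\cdot x,\rho\,Q(x)\bigr).
 \label{eq:indefinite-leading}
\end{equation}

\subsection{Simplices with a noncharacteristic facet}

Assume that $\beta(\nabla\lambda_i)\ne0$ for at least one $i$. Averaging \eqref{eq:indefinite-eikonal} with the weights $\mu_i$ and using \eqref{eq:relation}, we find
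\[
 \rho-\beta(a)=\sum_{i=0}^n\mu_i\beta(\xi_i)
 =\delta\sum_{i=0}^n\tau_i\,\beta(\nabla\lambda_i).
\]
So $\rho\ne\beta(a)$ on a nonempty open set $\mathcal O\subset(0,\infty)^{n+1}$.

On $\mathcal O$, the map $\tau\mapsto(a,\rho)$ has finite fibers. Indeed, given $(a,\rho)$, equation \eqref{eq:indefinite-eikonal} makes $\tau_i$ a root of a polynomial of degree at most two whose constant term $\beta(a)-\rho$ is nonzero. The derivative of this map must be invertible somewhere in $\mathcal O$. Otherwise the constant rank theorem, applied near a point of maximal rank, would give a curve contained in a fiber. Thus the image of $\mathcal O$ contains a nonempty open set $U\subset\R^{n+1}$.

The forms $Y_m(a\cdot x,\rho\,Q(x))$, $(a,\rho)\in\R^{n+1}$, span $\Ph_m$. In fact, those with $\rho=0$ are nonzero multiples of $(a\cdot x)^m$, and these already span. The determinant argument of Lemma~\ref{lem:parameters} therefore provides $N$ points of $U$ such that, for every $m\le k-2$, the first $N_m$ of them give a basis of $\Ph_m$. Choose preimages $\tau^{(1)},\dots,\tau^{(N)}\in\mathcal O$.

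By \eqref{eq:indefinite-leading}, the functions $b_m^{\tau^{(l)}}$ satisfy (i) and (ii) of Lemma~\ref{lem:reduction} with $L$ in place of $\Delta$. The proof of that lemma does not depend on the operator, and yields $G_K^A$.

\subsection{The remaining simplices}

Suppose that $\beta(\nabla\lambda_i)=0$ for all $i$. Split $K$ at its barycenter into $K_0,\dots,K_n$. For $r\ne i$, the facet shared by $K_i$ and $K_r$ has normal $\nabla\lambda_i-\nabla\lambda_r$, and
\[
 \beta(\nabla\lambda_i-\nabla\lambda_r)=-2\,\nabla\lambda_r\cdot A\nabla\lambda_i.
\]
The vectors $\nabla\lambda_r$, $r\ne i$, are a basis of $\R^n$, and $A\nabla\lambda_i\ne0$. So this number is nonzero for some $r$, and each $K_i$ has a noncharacteristic facet. Define $G_K^Af:=G_{K_i}^Af$ on $K_i$. The pieces vanish on $\partial K_i$, so they join continuously. In either case, there are at most $(n+1)^{N+1}$ cells.

\subsection{Uniform bounds}

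The normalized $\gamma$-regular simplices, regarded as tuples of vertices, form a compact set. Fix one of them, together with the choices made above: whether to split at the barycenter, and the parameters $\tau^{(l)}$. Use the same choices for all nearby simplices. The polynomial pieces of the bubbles and the polynomials $f_m^{\tau^{(l)}}$ depend continuously on the vertices. Hence the relevant determinants stay away from zero, and \eqref{eq:bound} holds with one constant on a neighborhood. Finitely many such neighborhoods cover the compact set. Assigning each simplex to one of them, and scaling, we obtain \eqref{eq:bound} and \eqref{eq:l2-bound} for $G_K^A$, with constants depending only on $n$, $k$, $\gamma$, and $A$.

The functions in $V_h^A$ agree with Lagrange functions on $\Sigma_h$, so they are continuous. They satisfy $Lv=0$ on each cell by construction. Finally, let $u\in H^{k+1}(\Omega)$ satisfy $Lu=0$. Let $p$ be its Scott--Zhang interpolant and $v\in V_h^A$ the corresponding function. By \eqref{eq:l2-bound} and \eqref{eq:scott-zhang},
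\[
 \norm{v-p}_K+h_K\norm{\nabla(v-p)}_K
 \le Ch_K^2\norm{L(p-u)}_K
 \le Ch_K^{k+1}\seminorm{u}_{H^{k+1}(\omega_K)}.
\]
This gives \eqref{eq:optimal} and proves Theorem~\ref{thm:indefinite}. \qed

\section{Loss of order on unsplit meshes}
\label{app:unsplit}

We prove Proposition~\ref{prop:unsplit} by finding a derivative of order $k$ that is forced to be constant along lines. Obstructions of a similar kind were used by \textsc{de Boor} and \textsc{H\"ollig}~\cite{deBoorHollig} for $C^1$ cubic splines.

\subsection{The meshes}

For a positive integer $J$, the Freudenthal triangulation~\cite{Freudenthal} of $[0,1]^n$ is cut out by the hyperplanes
\[
 y_i\in J^{-1}\mathbb Z,\qquad y_i-y_j\in J^{-1}\mathbb Z.
\]
Each facet that is not parallel to the $y_1$-axis lies in a level set of one of the $n$ independent linear forms
\[
 \eta_1(y)=y_1,\qquad\eta_j(y)=y_1-y_j\quad(2\le j\le n).
\]
Let
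\[
 \nu_1=(0,1,0,\dots,0),\qquad
 \nu_2=\bigl(-\sin\tfrac\pi k,\cos\tfrac\pi k,0,\dots,0\bigr),
\]
and let $\nu_j$ be the $j$th coordinate vector for $j\ge3$. These vectors are a basis of $\R^n$. Define an invertible linear map $\Phi$ by $\nu_j\cdot\Phi y=\eta_j(y)$ for all $j$.

Let $\Omega=\Phi((0,1)^n)$, let $\Th$ be the image of the Freudenthal triangulation, and let $\sigma=\Phi(1,0,\dots,0)$. Every facet of $\Th$ that is not parallel to $\sigma$ has one of the normals $\nu_j$. Also, $\sigma_2=\nu_1\cdot\sigma=1$.

\subsection{The obstruction}

Consider the real differential operator
\[
 D:=\tfrac12\bigl((\partial_1+\mathrm i\partial_2)^k
 +(\partial_1-\mathrm i\partial_2)^k\bigr).
\]
It commutes with the reflection in any hyperplane with normal $\nu_j$. For $j\ge3$ this is clear. For $j=1,2$, the linear part of the reflection acts on $z=x_1+\mathrm ix_2$ by $z\mapsto\bar z$ or $z\mapsto e^{2\pi\mathrm i/k}\bar z$, and both maps preserve $\operatorname{Re}z^k$.

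Let $v\in X_h$ be harmonic on each element. Then $Dv$ is constant on each element. Suppose that $K$ and $K'$ share a facet with normal $\nu_j$. The harmonic polynomial $\psi=v|_K-v|_{K'}$ vanishes on the hyperplane of this facet. By the Schwarz reflection principle, it is odd under the reflection in that hyperplane. So the constant $D\psi$ is odd as well, and must be zero.

Almost every line parallel to $\sigma$ passes from one element to the next only through the relative interiors of such facets. Since $\Omega$ is convex, $Dv$ belongs to the closed subspace $\mathcal C\subset L^2(\Omega)$ of functions that are constant along almost every line parallel to $\sigma$.

Take $u=\operatorname{Im}z^{k+1}$. Then $u$ is harmonic and $Du=2^{k-1}(k+1)!\,x_2$. Since $\sigma_2\ne0$, the distance $c_0$ from $Du$ to $\mathcal C$ is positive, and it does not depend on $J$. On each element, $u-v$ is a polynomial of degree at most $k+1$. Inverse estimates therefore give
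\[
 c_0\le\Bigl(\sum_{K\in\Th}\norm{D(u-v)}_K^2\Bigr)^{1/2}
 \le C\min\bigl\{h^{-k}\norm{u-v}_\Omega,\
 h^{1-k}\norm{\nabla(u-v)}_\Omega\bigr\}.
\]
This proves Proposition~\ref{prop:unsplit}. \qed

\end{document}
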